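\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{nosep}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}

\title{Hypergraph Connectivity Augmentation\\ via Matroid Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of covering skew-supermodular functions by a weighted
hypergraph with specified degrees. B\'erczi, Chandrasekaran, Kir\'aly, and
Kulkarni solved it in strongly polynomial time, using $O(n)$ near-uniform
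hyperedges for one function on $n$ vertices and $O(n^2)$ for two functions.
We give one short, elementary proof of all their covering theorems. It rests on
two observations about a matroid in which every usable hyperedge is independent.
The first reduces the choice of a hyperedge to rounding a circulation. The second
shows that the rank of the matroid drops in each of the iterations that were
previously hard to count. The proof yields at most $7n$ hyperedges even for two
functions, which confirms the linear bound conjectured by those authors.
\end{abstract}

\section{Introduction}

Degree-specified connectivity augmentation asks for new links that raise the
pairwise connectivities of a network to given targets, with a prescribed number of
new links at each vertex. For graphs, the subject goes back to Watanabe and
Nakamura \cite{WN87}, and Frank \cite{Fra92} handled arbitrary targets in strongly
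polynomial time. In this work, the links are hyperedges. A solution may then have
exponentially many distinct links, so an efficient algorithm has to keep their
number under control.

\paragraph{Notation.}
Throughout, $V$ is a set of $n\ge 1$ vertices, $\chi_A$ is the indicator vector of
$A\subseteq V$, and $y(X):=\sum_{u\in X}y(u)$ for $y\in\R^V$. Hyperedges carry
positive integer weights. For a hypergraph $H$ on $V$, let $b_H(X)$ be the total
weight of the hyperedges that meet $X$, and let $d_H(X)$ be the total weight of
those that meet both $X$ and $V-X$. The \emph{degree} of $u$ is $b_H(\{u\})$, and
$\lambda_H(u,v):=\min\{d_H(X):u\in X\subseteq V-v\}$. We call $H$
\emph{near-uniform} if its hyperedge sizes differ by at most one.

\begin{center}
\fbox{\parbox{0.88\textwidth}{\small
\textbf{Degree-specified hypergraph connectivity augmentation.}\\[2pt]
Given: Hypergraphs $G_1,G_2$ on $V$, targets
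$r_1,r_2:\binom V2\to\Z_{\ge0}$, and degrees $m:V\to\Z_{\ge0}$, where
$\max_{u\ne v}\,(r_j(u,v)-\lambda_{G_j}(u,v))$ is the same for $j=1,2$.\\[2pt]
Goal: Find a hypergraph $H$ with degrees $m$ such that
$\lambda_{G_j+H}\ge r_j$ for $j=1,2$, or report that there is none.}}
\end{center}

Augmenting a single hypergraph is the case $G_1=G_2$, $r_1=r_2$. Szigeti
\cite{Szi99} solved that case in pseudo-polynomial time. Bern\'ath and Kir\'aly
\cite{BK09} extended his result to two hypergraphs and to near-uniform solutions.
Strongly polynomial algorithms are due to B\'erczi, Chandrasekaran, Kir\'aly, and
Kulkarni \cite{BCKK}. All three papers work with a more general covering problem,
which we describe next.

\subsection{Skew-supermodular cover problems}

\begin{definition}
A function $p:2^V\to\Z$ is \emph{skew-supermodular} if for all $X,Y\subseteq V$,
\[
p(X)+p(Y)\le\max\{p(X\cap Y)+p(X\cup Y),\ p(X-Y)+p(Y-X)\},
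\]
and \emph{symmetric} if $p(X)=p(V-X)$ for all $X$. Its maximum value is denoted by
$K_p$, and a set attaining this value is a \emph{$p$-maximizer}. A hypergraph $H$
is a \emph{weak cover} of $p$ if $b_H\ge p$, and a \emph{strong cover} if
$d_H\ge p$.
\end{definition}

We use the access model of \cite{BCKK}. A \emph{query} to $p$ consists of a
hypergraph $G_0$, disjoint sets $S,T\subseteq V$, and $y\in\R^V$. The answer is a
set $Z$ maximizing $p(Z)-d_{G_0}(Z)+y(Z)$ subject to $S\subseteq Z\subseteq V-T$,
together with $p(Z)$. As there, arithmetic has unit cost and includes division
with remainder by an integer that is at most $n$.

\subsection{Results}

The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $p_1,p_2:2^V\to\Z$ be skew-supermodular, and let $m:V\to\Z_{\ge0}$ satisfy
$m(X)\ge p_j(X)$ for all $X\subseteq V$ and $j=1,2$. Let
$K:=\max\{K_{p_1},K_{p_2},\max_{u\in V}m(u)\}$. Then, there is a hypergraph $H$
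on $V$ such that
\begin{enumerate}[label=(\arabic*)]
\item $H$ is a weak cover of $p_1$ and of $p_2$,
\item every vertex $u$ has degree $m(u)$,
\item the total weight of $H$ is $K$,
\item every hyperedge has size $\lfloor m(V)/K\rfloor$ or $\lceil m(V)/K\rceil$, and
\item $H$ has at most $7n$ hyperedges.
\end{enumerate}
Such a hypergraph can be found in $O(n^5)$ time, including the time to construct
the queries, using $O(n^3)$ queries to $p_1$ and $p_2$. The hypergraph in each
query has $n$ vertices and at most $7n$ hyperedges.
\end{theorem}

The covering theorems of \cite{BCKK} also assume
$m(u)\le\max\{K_{p_1},K_{p_2}\}$ for all $u$, and then $K=\max\{K_{p_1},K_{p_2}\}$.
Hence, Theorem \ref{thm:main} contains all three of them; take $p_1=p_2$ for one
function, and see Table \ref{table}. Their hypotheses are clearly necessary and
can be tested with $O(1)$ queries, so the decision versions
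\cite[Theorems 1.4--1.6]{BCKK} follow too. A linear bound for two functions was
conjectured at the end of Section 5 of \cite{BCKK}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Result}&\textbf{Functions}&\textbf{Near-uniform}&\textbf{Hyperedges}&
\textbf{Time}&\textbf{Queries}\\ \hline
\cite[Theorem 1.7]{BCKK}&1&no&$O(n)$&$O(n^5)$&$O(n^4)$\\
\cite[Theorem 1.8]{BCKK}&1&yes&$O(n)$&poly$(n)$&poly$(n)$\\
\cite[Theorem 1.9]{BCKK}&2&yes&$O(n^2)$&poly$(n)$&poly$(n)$\\ \hline
Theorem \ref{thm:main}&2&yes&$7n$&$O(n^5)$&$O(n^3)$\\ \hline
\end{tabular}
\caption{Degree-specified weak covers. Numbering refers to the arXiv version of
\cite{BCKK}.}\label{table}
\end{table}

The consequence for connectivity augmentation contains
\cite[Theorems 1.1--1.3]{BCKK}.

\begin{theorem}\label{thm:aug}
Degree-specified hypergraph connectivity augmentation is solvable in
$O(n^6(n+\mu)^2)$ time, where $\mu$ is the number of hyperedges in the input. For
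feasible instances, the output is near-uniform and has at most $7n$ hyperedges.
\end{theorem}

\subsection{Techniques}

We keep the greedy scheme of \cite{BCKK}: choose a hyperedge $A$, give it the
largest weight for which the remaining instance satisfies the necessary
conditions, and repeat. The difficulty lies in the conditions $p(X)\le m(X)$. One
copy of $A$ preserves them exactly when
\begin{equation}\label{eq:indep}
|A\cap X|\le m(X)-p(X)+1\qquad\text{for all }X\subseteq V.
\end{equation}
These inequalities define a matroid, and we use this matroid twice.

\paragraph{Choosing a hyperedge.}
For near-uniform covers, \cite{BCKK} obtains $A$ by optimizing over the
intersection of two generalized polymatroids, by way of submodular flows. We
observe that the consecutive differences of any maximal chain of flats of the
matroid have $m$-value at most $K$ (Lemma \ref{lem:partition}). It therefore
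suffices to round the vector $m/K$ on two laminar families.

\paragraph{Counting iterations.}
The hard iterations are those after which $A$ fails \eqref{eq:indep}. For one
function, \cite{BCKK} bounds their number by making consecutive hyperedges overlap
maximally, and combining an exchange argument with projected families of tight
sets. For two functions, it uses a separate potential on pairs of vertices. We
replace both analyses by a one-paragraph proof that each such iteration lowers the
rank of the matroid, however $A$ was chosen (Lemma \ref{lem:rank}). We also never
contract vertices, so all sets live on one ground set.

Apart from basic facts about matroids and laminar families, the proof of Theorem
\ref{thm:main} uses only the integrality theorem for circulations.

\subsection{Related Work}

Removing one hyperedge at a time is the method of \cite{Szi99,BK09}. Condition
\eqref{eq:indep} and the fractional point $m/K$ come from \cite{BK09}, which builds
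on Tardos's proof \cite{Tar85} of Schrijver's supermodular colouring theorem
\cite{Sch85}. The classification of iterations in Lemma \ref{lem:count}, and the
ideas behind its first two cases, are from \cite{BCKK}. Matroids defined by
inequalities like \eqref{eq:indep} go back to Edmonds \cite{Edm70}. Partitions
along a chain of flats are the standard colourings of B\'erczi and Schwarcz
\cite{BS20}, and B\'erczi, Schwarcz, and Yamaguchi \cite{BSY19} used reductions to
partition matroids to handle two matroids at once. Yokoi \cite{Yok17} builds
supermodular colourings from common partial transversals of a different pair of
partitions. Lemma \ref{lem:uncross} is a standard uncrossing argument, close to
her treatment of effective sets. To our knowledge, the new ingredients are Lemma
\ref{lem:partition}(c) and Lemma \ref{lem:rank}.

\section{Preliminaries}

\paragraph{Uncrossing.}
Let $p$ be skew-supermodular, let $y:V\to\Z_{\ge0}$, and let $s(X):=y(X)-p(X)$. By
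definition, every pair $X,Y\subseteq V$ satisfies at least one of
\begin{align}
s(X)+s(Y)&\ge s(X\cap Y)+s(X\cup Y),\label{eq:sub}\\
s(X)+s(Y)&\ge s(X-Y)+s(Y-X)+2y(X\cap Y).\label{eq:posi}
\end{align}

\begin{lemma}\label{lem:uncross}
Let $p$ be skew-supermodular, $y:V\to\Z_{\ge0}$, and $c\in\Z$. If $X$ is an
inclusionwise minimal set with $p(X)-y(X)\ge c$ and $M$ is a $p$-maximizer, then
$X\subseteq M$ or $X\cap M=\emptyset$.
\end{lemma}
\begin{proof}
Both $p(X\cup M)$ and $p(M-X)$ are at most $p(M)$. Hence, $p(X')\ge p(X)$ for
$X'=X\cap M$ or for $X'=X-M$. As $y\ge0$, we get $p(X')-y(X')\ge c$, so $X'=X$.
\end{proof}

\paragraph{Rounding.}
A family is \emph{laminar} if any two members are nested or disjoint. A laminar
family of non-empty subsets of $V$ has at most $2n-1$ members. If a digraph has a
real circulation between given integer lower and upper bounds, then it has an
integer one, which one maximum flow computation finds \cite[Chapter 11]{Sch03}. We
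need the following well-known consequence.

\begin{lemma}\label{lem:round}
Let $\calL_1,\calL_2$ be laminar families, each containing $V$ and all singletons,
and let $x\in[0,1]^V$. In $O(n^3)$ time, one can find $A\subseteq V$ with
$\lfloor x(Z)\rfloor\le|A\cap Z|\le\lceil x(Z)\rceil$ for all
$Z\in\calL_1\cup\calL_2$.
\end{lemma}
\begin{proof}
Represent each family by a rooted tree with one arc per non-empty member. Direct
the first tree away from its root and the second towards its root. Identify the
two roots, and identify the two leaves of each vertex. Sending $x(Z)$ along the
arc of $Z$ gives a circulation. Take an integer circulation between the floors and
ceilings of these values, and let $A$ consist of the vertices whose leaf carries
one unit.
\end{proof}

\section{The Matroid of a Skew-Supermodular Function}\label{sec:matroid}

In this section, we define the matroid and prove its two properties. A triple
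$(p,m,K)$, with $p$ skew-supermodular, $m:V\to\Z$, and $K\in\Z$, is \emph{valid} if
\begin{align}
0\le m(u)&\le K&&\text{for all }u\in V,\tag{C1}\label{C1}\\
p(X)&\le K&&\text{for all }X\subseteq V,\tag{C2}\label{C2}\\
p(X)&\le m(X)&&\text{for all }X\subseteq V.\tag{C3}\label{C3}
\end{align}
Fix a valid triple. A set $X$ is \emph{critical} if $p(X)=K$. Critical sets, if
there are any, are $p$-maximizers. Let $\Gamma(X):=m(X)-p(X)$ and
$V^+:=\{u:m(u)>0\}$. A set $I\subseteq V^+$ \emph{violates} $X\subseteq V$ if
$|I\cap X|>\Gamma(X)+1$, and it is \emph{independent} if it violates no set.
Equivalently, $I$ is independent if $s\ge-1$, where $s:=y-p$ and $y:=m-\chi_I$.
We note that $y\ge0$.

\begin{lemma}\label{lem:matroid}
The independent sets form a loopless matroid $\calM$ on $V^+$.
\end{lemma}
\begin{proof}
Subsets of independent sets are independent, and so are sets of size at most one,
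by \eqref{C3}. Let $I$ be independent and $I+a$ dependent, where $a\in V^+$. We
show that $I+a$ contains only one minimal dependent set, which is the circuit
elimination axiom.

Let $y:=m-\chi_I$ and $s:=y-p$. Then, $I+a$ violates exactly the sets $X\ni a$ with
$s(X)=-1$. For two such sets, \eqref{eq:posi} fails because $s\ge-1$ and
$y(a)\ge1$. So \eqref{eq:sub} holds, and their intersection is violated as well.
Thus, there is a violated set $X_0$ contained in all others. The set
$C:=(I+a)\cap X_0$ is dependent, and deleting any element of $C$ from $I+a$
removes every violation. Hence, every dependent subset of $I+a$ contains $C$.
\end{proof}

The next lemma will be used to choose a hyperedge.

\begin{lemma}\label{lem:partition}
Let $\{v_1,\dots,v_k\}$ be a basis of $\calM$, let $F_i$ be the span of
$\{v_1,\dots,v_i\}$, and let $P_i:=F_i-F_{i-1}$. Then, the partition
$P_1,\dots,P_k$ of $V^+$ has the following properties:
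\begin{enumerate}[label=(\alph*)]
\item a subset of $V^+$ with at most one vertex in each part is independent,
\item if $M$ is critical, then each part is contained in $M$ or disjoint from $M$, and
\item $m(P_i)\le K$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (a) holds because no vertex is spanned by the parts preceding its own.

Fix $i$. Let $I:=\{v_1,\dots,v_{i-1}\}$, $v:=v_i$, $U:=V^+-F_{i-1}$,
$y:=m-\chi_I$, and $s:=y-p$. We have $s\ge-1$. Moreover, $s(X)\ge0$ whenever $X$
meets $U$, since $I+u$ is independent for every $u\in U$. Consequently, for
$u\in U-v$, the set $I+u+v$ violates $X$ if and only if $u,v\in X$ and $s(X)=0$.
Such a set $X$ exists if and only if $u\in P_i$.

For (b), let $u\in P_i-v$ and let $X$ be a minimal set violated by $I+u+v$. Lemma
\ref{lem:uncross}, with the vector $m-\chi_{I+u+v}$ and $c=2$, gives
$X\subseteq M$ or $X\cap M=\emptyset$. So $u\in M$ if and only if $v\in M$.

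For (c), let $W$ be a largest set with $v\in W$ and $s(W)=0$. If there is no such
set, then $P_i=\{v\}$ and \eqref{C1} applies. Otherwise, we claim that
\begin{equation}\label{eq:part}
P_i=W\cap U.
\end{equation}
We have already seen that $W\cap U\subseteq P_i$. Suppose that $u\in P_i-W$, and
take $X\ni u,v$ with $s(X)=0$. For the pair $X,W$, the right side of
\eqref{eq:posi} is at least $0-1+2$, because $u\in X-W$ and $y(v)\ge1$. So
\eqref{eq:sub} holds. Both terms on its right side are non-negative, as both sets
contain $v$. Hence, $s(X\cup W)=0$, contradicting the choice of $W$. This proves
\eqref{eq:part}, and $m(P_i)=y(P_i)\le y(W)=p(W)\le K$.
\end{proof}

\emph{Subtracting $\alpha$ copies} of $A\subseteq V$, for an integer $\alpha\ge0$,
turns $(p,m,K)$ into the triple
\[
p'(X):=p(X)-\alpha\min\{1,|A\cap X|\},\qquad m':=m-\alpha\chi_A,\qquad K':=K-\alpha.
\]
The function $X\mapsto\min\{1,|A\cap X|\}$ is submodular and monotone, so $p'$ is
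skew-supermodular. The function $\Gamma':=m'-p'$ satisfies
\begin{equation}\label{eq:slack}
\Gamma'(X)=\Gamma(X)-\alpha\max\{|A\cap X|-1,0\}.
\end{equation}
The next lemma will be used to count iterations.

\begin{lemma}\label{lem:rank}
Suppose that $\alpha\ge1$ and that $(p',m',K')$ is valid, with matroid $\calM'$.
Then, the rank of $\calM'$ is at most the rank of $\calM$. It is strictly smaller
if $A$ contains a circuit of $\calM'$.
\end{lemma}
\begin{proof}
Since $m'\le m$ and $\Gamma'\le\Gamma$, independent sets of $\calM'$ are
independent in $\calM$. Let $C\subseteq A$ be a circuit of $\calM'$, so that
$|C|\ge2$. Pick $a\in C$ and extend $C-a$ to a basis $B$ of $\calM'$. Then,
$a\notin B$ and $C$ is the only circuit of $\calM'$ in $B+a$. We show that $B+a$ is
independent in $\calM$. Let $X\subseteq V$. If $C\not\subseteq X$, then
$(B+a)\cap X$ is independent in $\calM'$, so its size is at most
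$\Gamma'(X)+1\le\Gamma(X)+1$. If $C\subseteq X$, then $|A\cap X|\ge2$, so
\eqref{eq:slack} gives $|(B+a)\cap X|\le\Gamma'(X)+2\le\Gamma(X)+1$.
\end{proof}

\section{Weak Cover with At Most $7n$ Near-Uniform Hyperedges}

In this section, we prove Theorem \ref{thm:main}. Lemma \ref{lem:correct} gives
properties (1)--(4), Lemma \ref{lem:count} gives property (5), and Lemma
\ref{lem:time} gives the run-time.

\subsection{The Algorithm}

If $K=0$, then the hypergraph with no hyperedges is a solution. Otherwise, we fix
$\ell:=\lfloor m(V)/K\rfloor$ and $h:=\lceil m(V)/K\rceil$ from the input. We have
$\ell\ge1$, because $m(V)\ge K$. Algorithm \ref{alg} overwrites $p_1,p_2,m,K$. It
keeps both triples $(p_j,m,K)$ valid and maintains
\begin{equation}\tag{C4}\label{C4}
\ell K\le m(V)\le hK.
\end{equation}
All of these constraints hold for the input.

\begin{algorithm}[ht]
\caption{Weak covering with near-uniform hyperedges}\label{alg}
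\begin{algorithmic}[1]
\State Let $H$ be the hypergraph on $V$ with no hyperedges.
\While{$K>0$}
\For{$j=1,2$}
\State $\calL_j:=\{V\}\cup\{\{u\}:u\in V\}$.
\State Add to $\calL_j$ the minimal critical sets of $(p_j,m,K)$ and its parts from
Lemma \ref{lem:partition}.
\EndFor
\State Obtain $A$ from Lemma \ref{lem:round} with $x:=m/K$.
\State Let $\alpha$ be the largest integer such that subtracting $\alpha$ copies of
$A$ preserves \eqref{C1}--\eqref{C4}.
\State Add $A$ to $H$ with weight $\alpha$, and subtract $\alpha$ copies of $A$.
\EndWhile
\State \Return $H$.
\end{algorithmic}
\end{algorithm}

The \emph{slack} of a constraint is its larger side minus its smaller side. Each
subtracted copy of $A$ lowers the slack by a fixed amount, the \emph{rate} of the
constraint. Writing $[\cdot]$ for the indicator of a statement, the rates are
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\text{constraint}&\text{rate}&\text{constraint}&\text{rate}\\ \hline
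0\le m(u)&[u\in A]&m(u)\le K&[u\notin A]\\
\ell K\le m(V)&|A|-\ell&m(V)\le hK&h-|A|\\
p_j(X)\le K&[A\cap X=\emptyset]&p_j(X)\le m(X)&\max\{|A\cap X|-1,0\}.
\end{array}
\]

\subsection{Termination and Correctness}

\begin{lemma}\label{lem:correct}
In every iteration, $\calL_1$ and $\calL_2$ are laminar, $|A|\in\{\ell,h\}$, and
$1\le\alpha\le K$. The algorithm terminates, and its output has properties
(1)--(4) of Theorem \ref{thm:main}.
\end{lemma}
\begin{proof}
The minimal critical sets of $(p_j,m,K)$ are pairwise disjoint, by Lemma
\ref{lem:uncross} with $y=0$ and $c=K$. With Lemma \ref{lem:partition}(b), this
shows that $\calL_j$ is laminar. By \eqref{C1} and \eqref{C4}, we have
$x\in[0,1]^V$ and $\ell\le x(V)\le h$. So $A$ exists and $|A|\in\{\ell,h\}$. In
particular, all rates are non-negative, and those of \eqref{C1}, \eqref{C2}, and
\eqref{C4} are at most one.

To see that $\alpha\ge1$, we check that no rate exceeds its slack. If a constraint
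in \eqref{C1} or \eqref{C4} has slack zero, then $x(u)$ or $x(V)$ equals the
corresponding integer $0$, $1$, $\ell$, or $h$. Rounding preserves this value, so
the rate is zero. In particular, $A\subseteq V^+$. Every minimal critical set $M$
has $x(M)\ge1$ by \eqref{C3}. So $A$ meets all critical sets, which settles
\eqref{C2}. Finally, $A$ meets each part at most once by Lemma
\ref{lem:partition}(c). So it is independent in both matroids by Lemma
\ref{lem:partition}(a), which settles \eqref{C3}.

Constraint \eqref{C1} forces $\alpha\le K$. Hence, the algorithm reaches $K=0$, at
which point $m=0$ and $p_j\le0$ by \eqref{C1} and \eqref{C2}. The amounts
subtracted from $p_j$, $m$, and $K$ are $b_H$, the degrees of $H$, and the total
weight of $H$, respectively. This gives (1)--(3), and (4) is $|A|\in\{\ell,h\}$.
\end{proof}

\subsection{Number of Iterations and Hypergraph Support Size}

\begin{lemma}\label{lem:count}
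Algorithm \ref{alg} performs at most $7n$ iterations, so $H$ has at most $7n$
hyperedges.
\end{lemma}
\begin{proof}
Slacks never increase. Once a slack is zero, the constraint has slack zero and
rate zero in all later iterations. By the maximality of $\alpha$, each iteration
is \emph{blocked} by some constraint, meaning that its slack at the end of the
iteration is smaller than its rate. A blocking constraint outside \eqref{C3} has
rate one and ends with slack zero. We set the last iteration aside. Every other
iteration ends with $K>0$, and we assign it to the first case that applies.

\medskip\noindent\emph{Case 1: \eqref{C1} or \eqref{C4} blocks.}
Each of these constraints blocks at most once. They form $n+1$ pairs, and if both
members of a pair have blocked, then $K=0$ (for \eqref{C4}, a positive rate implies
$\ell<h$). So this case occurs at most $n+1$ times.

\medskip\noindent\emph{Case 2: \eqref{C2} blocks for $p_j$.}
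At the end of such an iteration $t$, there is a minimal critical set $X_t$ disjoint
from $A$. It is non-empty, since $m(X_t)\ge K>0$, and it remains critical from then
on. Let $t'>t$ be another such iteration for the same $j$. By Lemma
\ref{lem:uncross}, $X_{t'}$ is contained in $X_t$ or disjoint from it. The two sets
differ, because the hyperedge of iteration $t'$ meets $X_t$ and misses $X_{t'}$.
Thus, the sets $X_t$ are distinct and form a laminar family. So this case occurs
at most $2n-1$ times for each $j$.

\medskip\noindent\emph{Case 3: \eqref{C3} blocks for $p_j$.}
Since Case 1 does not apply, $m$ is still positive on $A$ at the end of the
iteration. The blocking set $X$ then has $m(X)-p_j(X)<|A\cap X|-1$, so $A$ is
dependent in the new matroid of $(p_j,m,K)$. By Lemma \ref{lem:rank}, the rank of
this matroid has dropped, and it never rises. So this case occurs at most $n$
times for each $j$.

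\medskip\noindent
The total is at most $1+(n+1)+2(2n-1)+2n=7n$.
\end{proof}

\subsection{Run-time}

\begin{lemma}\label{lem:time}
Algorithm \ref{alg} can be implemented in $O(n^5)$ time with $O(n^3)$ queries, each
on a hypergraph with vertex set $V$ and at most $7n$ hyperedges.
\end{lemma}
\begin{proof}
By a \emph{maximization}, we mean maximizing $p_j(Z)+y(Z)$ subject to
$S\subseteq Z\subseteq V-T$. Here, $p_j$ is the current function, that is, the
input function minus $b_H$. As in \cite{BCKK-split}, a maximization reduces to at
most $n+1$ queries. Indeed, let $H_t$ arise from $H$ by adding the vertex $t$ to
every hyperedge. Then, $b_H(Z)=d_{H_t}(Z)$ whenever $t\notin Z$. So we query
$(H_t,S,T+t,y)$ for each $t\in V-S$, evaluate $Z=V$ by one more query if
$T=\emptyset$, and keep the best set. By Lemma \ref{lem:count}, building a query
and evaluating its answer takes $O(n^2)$ time. It remains to implement an
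iteration with $O(n)$ maximizations and $O(n^3)$ further time. Adding
$\pm1/(n+1)$ to all entries of an integer vector $y$ lets us ask for an optimal
set of largest or smallest size.

\emph{Minimal critical sets.}
We repeatedly find a smallest maximizer of $p_j$ among the sets disjoint from
those found so far, and stop when it is not critical. The minimal critical sets
are non-empty and disjoint, so this lists them with at most $n+1$ maximizations.

\emph{Parts.}
Given $P_1,\dots,P_{i-1}$, we take any remaining vertex of $V^+$ as $v_i$. Since
$s\ge0$ on the sets containing $v_i$, one maximization finds the set $W$ in
\eqref{eq:part} or shows that there is none. This determines $P_i$.

\emph{The weight.}
We use the discrete Newton method \cite{Cun85}, as does \cite{BCKK}. We start with
the largest $\alpha$ allowed by \eqref{C1}, \eqref{C2}, and \eqref{C4}, which
requires maximizing each $p_j$ over the subsets of $V-A$. For each $j$ in turn, let
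$\Gamma:=m-p_j$ and $\rho(X):=|A\cap X|-1$. We find $X$ maximizing
$\alpha\rho(X)-\Gamma(X)$. If the maximum is at most zero, then $\alpha$ respects
\eqref{C3} for $p_j$. Otherwise, $\rho(X)\ge1$, and
$\alpha':=\lfloor\Gamma(X)/\rho(X)\rfloor<\alpha$ is still an upper bound on the
correct weight, so we repeat with $\alpha'$. If the next maximizer $X'$ also has
positive value, then
\[
\alpha\rho(X)-\Gamma(X)\ge\alpha\rho(X')-\Gamma(X')
\quad\text{and}\quad
\alpha'\rho(X)-\Gamma(X)\le0<\alpha'\rho(X')-\Gamma(X').
\]
Subtracting gives $\rho(X')<\rho(X)$. Hence, $n$ maximizations suffice for each $j$.

All numbers computed are rationals with denominator $1$, $n+1$, or the current $K$.
Their length is polynomial in $n$ and the lengths of the input and the answers.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:one}
For one function $p$ without near-uniformity, which is the setting of
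\cite[Theorem 1.7]{BCKK}, one needs neither the matroid, nor rounding, nor division
with remainder. Drop \eqref{C4} and choose $A$ in the manner of Szigeti
\cite{Szi99}: take $D:=\{u:m(u)=K\}$ together with one vertex of $V^+$ from each
minimal critical set that misses $D$. Let $\alpha\ge1$ be the largest weight allowed
by \eqref{C1} and \eqref{C2}. If \eqref{C3} failed after the subtraction, there
would be a minimal set $X$ with $p(X)-m'(X)\ge\alpha+1$. Then, $p(X)\le m(X)$ gives
$|A\cap X|\ge2$, and $p(X)\le K$ gives $X\cap D=\emptyset$. So for $a\in A\cap X$,
there is a critical set $M$ with $A\cap M=\{a\}$. Lemma \ref{lem:uncross} gives
$X\subseteq M$, a contradiction. Thus, only Cases 1 and 2 occur, and there are at
most $1+n+(2n-1)=3n$ hyperedges.
\end{remark}

\section{Applications}

In this section, we derive Theorem \ref{thm:aug} along the lines of
\cite{BK09,BCKK}.

\subsection{From weak covers to strong covers}

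\begin{corollary}\label{cor:strong}
Let $p_1,p_2$ be symmetric skew-supermodular functions with $K_{p_1}=K_{p_2}$, and
let $m:V\to\Z_{\ge0}$. A common strong cover with degrees $m$ exists if and only if
$m(X)\ge p_j(X)$ for all $X$ and $j$. In that case, the hypergraph $H$ of Theorem
\ref{thm:main} is one.
\end{corollary}
\begin{proof}
Necessity follows from $d_H(X)\le b_H(X)\le m(X)$. For sufficiency, let
$p\in\{p_1,p_2\}$ and $X\subseteq V$. Suppose that $m(u)=K$ for some $u$. Then, $u$
lies in every hyperedge. By symmetry, we may assume that $u\notin X$, and so
$d_H(X)=b_H(X)\ge p(X)$.

Otherwise, $K=K_p$, and the claim is a lemma of Bern\'ath and Kir\'aly \cite{BK09},
which we reprove. Let $M$ be a $p$-maximizer. By symmetry, so is $V-M$, and
replacing $M$ by $V-M$ exchanges the two alternatives of skew-supermodularity for
$X,M$. So we may assume the first inequality in
\[
p(X)+K\le p(X-M)+p(M-X)\le b_H(X-M)+b_H(M-X)\le K+d_H(X).
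\]
The last one holds because a hyperedge counted twice meets both $X$ and $V-X$.
\end{proof}

\subsection{Hypergraph connectivity augmentation}

\begin{proof}[Proof of Theorem \ref{thm:aug}]
Let $R_j(X):=\max\{r_j(u,v):u\in X,\ v\notin X\}$, with $R_j(\emptyset)=R_j(V)=0$.
This function is symmetric and skew-supermodular \cite{Fra92}. So is
$p_j:=R_j-d_{G_j}$, because $d_{G_j}$ is symmetric and submodular. The solutions
are exactly the common strong covers of $p_1$ and $p_2$ with degrees $m$. Moreover,
$K_{p_j}=\max\{0,\max_{u\ne v}(r_j(u,v)-\lambda_{G_j}(u,v))\}$ does not depend on
$j$. Hence, Corollary \ref{cor:strong} applies, and two queries test its condition.

To answer a query $(G_0,S,T,y)$, we maximize $r_j(u,v)-d_{G_j+G_0}(Z)+y(Z)$ over
$S+u\subseteq Z\subseteq V-T-v$ for each ordered pair $(u,v)$. We compare the
results with $Z=\emptyset$ and $Z=V$ when these are allowed. Each pair gives a
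minimum cut problem in a digraph with $O(n+\mu)$ nodes and $O(n(n+\mu))$ arcs
\cite{Law73}, which takes $O(n(n+\mu)^2)$ time \cite{Orl13}. The $O(n^3)$ queries
therefore take $O(n^6(n+\mu)^2)$ time in total.
\end{proof}

\section{Conclusion}

One matroid per function suffices both to choose the hyperedges of a
skew-supermodular cover and to count them. The count in Lemma \ref{lem:count} uses
only that $|A|\in\{\ell,h\}$ and $\alpha\ge1$, so it applies to any faster rule for
choosing such a set $A$. We have not addressed the two questions that close
\cite{BCKK}: whether augmentation is possible in near-linear time, and whether the
sum of the hyperedge sizes can be made linear in $n$.

\end{document}
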